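\documentclass[12pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\mimr}{{\bf m}_{i,m}(r)}
\newcommand{\W}{{\bf W}_{i,m}}
\newcommand{\ut}{\underline{t}}
\newcommand{\ulr}{\underline{r}_{i,m}}
\newcommand{\olr}{\overline{r}_{i,m}}

\begin{document}

\title[A short proof of the sharp bounds for nodes]{A short proof of the sharp bounds for nodes of Sturm-Liouville operators with potentials in $L^1$ balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu, Guo, Meng and Zhang determined the extreme positions of all nodes of Dirichlet eigenfunctions when the potential ranges over a ball of $L^1[0,1]$. We give a short and elementary proof of their theorem. By fixing the node and minimizing the norm of the potential, we reduce the problem, through the Pr\"ufer equation, to minimizing $bt^2-at+t\cot t$ on an interval. The three formulas for the sharp bound come from the two end-points and one critical point. We also correct a scaling in the formula for the extremal potentials.
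\end{abstract}

\maketitle

\section{Introduction}

Zeros of eigenfunctions have been a central subject of spectral theory since the work of Sturm. For a real potential $q\in\mathcal L^1:=L^1[0,1]$, consider the problem
\begin{equation}\label{slp}
-y''+q(x)y=\la y,\qquad y(0)=y(1)=0.
\end{equation}
By the oscillation theorem \cite{ze}, its eigenvalues $\la_0(q)<\la_1(q)<\cdots$ are simple, and an eigenfunction for $\la_m(q)$ has exactly $m$ interior zeros
\[
0<T_{1,m}(q)<\cdots<T_{m,m}(q)<1,
\]
called its \emph{nodes}. This paper concerns the question of how far a potential of given norm can move a node.

Extremal problems of this kind for eigenvalues go back to Krein \cite{kr}. Wei, Meng and Zhang \cite{wmz} found the extremal values of all $\la_m(q)$ on balls of $\mathcal L^1$. Conversely, Qi and Chen \cite{qc} and Guo and Qi \cite{gq} computed the least $L^1$ norm compatible with a given eigenvalue. For nodes, and for $1<p<\infty$, the extremal positions on $L^p$ balls were characterized by Chu, Meng, Wang and Zhang \cite{cmwz}, while the least $L^p$ norm compatible with a given node was studied by He, Wu, Xia and Zhang \cite{hwxz}. See \cite{chwx} for a radial version, which includes a reduction to matching eigenvalues on the nodal intervals.

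Here we deal with $p=1$. For $r>0$, denote by $B_r$ and $S_r$ the sets of $q\in\mathcal L^1$ with $\|q\|_1\le r$ and $\|q\|_1=r$, respectively. Given $1\le i\le m$, the problem is to find
\begin{equation}\label{tmin}
\mimr:=\inf_{q\in B_r}T_{i,m}(q).
\end{equation}
This also settles the corresponding supremum, which equals $1-{\bf m}_{m-i+1,m}(r)$ by symmetry.

Problem \eqref{tmin} was solved by Chu, Guo, Meng and Zhang \cite{cgmz}. Their answer consists of one formula when $i\le(m+1)/2$, and of three formulas, separated by two thresholds for $r$, when $i>(m+1)/2$. Their proof uses the extremal eigenvalues of \cite{wmz}, the differentiability of nodes in potentials, and the weak$^*$ continuity of nodes in measures. It then minimizes an implicitly defined function by a chain of eleven lemmas, which involves numerical constants and a number of trigonometric inequalities in one and two variables. We know of no other proof.

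Our purpose is to prove the whole theorem, including the thresholds and the extremal measures, without these tools. Besides the oscillation theorem, we use only two classical formulas of Euler, namely \eqref{psi} and \eqref{euler} below. We fix the node $T$ and look for the least norm. Two integrations of the Pr\"ufer equation and an explicit construction show that this norm is
\[
\frac{4i^2}{T}\,\min_{a/b\le t\le\pi/2}\big(bt^2-at+t\cot t\big),\qquad
a=\frac{(m-i+1)\pi}{2i},\quad b=\frac{1-T}{T},
\]
for $T<i/(m+1)$. The function to be minimized is explicit and is affine in $b$. For this reason, once the minimizer reaches an end-point it stays there, and most of the case analysis disappears.

Several ingredients are taken from earlier work. Cutting the interval at the node and the parameter $t$ come from \cite{cgmz}, and prescribing the node is the viewpoint of \cite{hwxz}. The two bounds in Lemma \ref{lower} and the shapes of the extremals are known from \cite{wmz}, although we prove them afresh. The angle we use is the familiar rescaled form of that of Pr\"ufer \cite{pr}. Rounding off the corners of a piecewise sine function is a standard device for Lyapunov inequalities, see for example \cite{cv}.

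Section 2 contains the lower bound for the norm and the construction showing that it is sharp. In Section 3 we solve the resulting one-dimensional problem and deduce the main result, Theorem \ref{main}. One formula for the extremals in \cite{cgmz} has to be rescaled, as explained in Remark \ref{scaling}.

\section{Preliminary results}

Throughout the paper $1\le i\le m$ are fixed, and
\[
j:=m-i+1,\qquad a:=\frac{j\pi}{2i},\qquad J:=\Big(0,\frac{i}{m+1}\Big).
\]
With $T\in J$ we always associate
\[
b:=\frac{1-T}{T}\in\Big(\frac{2a}{\pi},\infty\Big),\qquad I_b:=\Big[\frac ab,\frac\pi2\Big],
\]
and for $t\in I_b$ we put
\begin{equation}\label{krr}
k:=\frac{2it}{T},\qquad \hat r:=2ik\cot t,\qquad \check r:=k^2(1-T)-j\pi k=2ik(bt-a).
\end{equation}
As $t$ runs over $I_b$, the number $k$ increases from $j\pi/(1-T)$ to $i\pi/T$. Both $\hat r$ and $\check r$ are nonnegative, with $\check r=0$ at the left end-point and $\hat r=0$ at the right end-point. Moreover,
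\begin{equation}\label{phi}
\hat r+\check r=\frac{4i^2}{T}\,\phi_b(t),\qquad\text{where}\quad \phi_b(t):=bt^2-at+t\cot t.
\end{equation}

\subsection{Lower bounds for the norm}

\begin{lem}\label{lower}
Let $q\in\mathcal L^1$ and $T=T_{i,m}(q)\in J$. Then there is $t\in I_b$ such that
\[
\int_0^T|q|\rd x\ge\hat r,\qquad \int_T^1|q|\rd x\ge\check r.
\]
\end{lem}

\begin{proof}
Let $\la=\la_m(q)$, and choose $t\in I_b$ so that $k^2$ is as close to $\la$ as possible. If $\la>k^2$, then $t=\pi/2$ and $\hat r=0$. If $\la<k^2$, then $t=a/b$ and $\check r=0$. So it suffices to prove the first bound when $\la\le k^2$, and the second when $\la\ge k^2$.

Take an eigenfunction $y$ with $y'(0)>0$ and write $y=\rho\sin\theta$, $y'=k\rho\cos\theta$, where $\rho>0$ and $\theta$ is absolutely continuous with $\theta(0)=0$. Then
\begin{equation}\label{prufer}
\theta'=k+\frac{\la-k^2-q}{k}\,\sin^2\theta\qquad\text{a.e.}
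\end{equation}
At a zero of $y$, the quotient $\tan\theta=ky/y'$ passes from negative to positive values. Thus $\theta$ crosses multiples of $\pi$ only upwards, and so $\theta(T)=i\pi$ and $\theta(1)=(i+j)\pi$.

If $\la\ge k^2$, then $|q|\ge k^2-k\theta'$ by \eqref{prufer}. Integration over $[T,1]$ gives the second bound.

If $\la\le k^2$, multiply \eqref{prufer} by $w(\theta)$, where $w(s):=1/\max\{\sin^2s,\sin^2t\}$. This gives $w(\theta)\theta'\le k/\sin^2t+|q|/k$, and hence
\[
2i\Big(\frac{t}{\sin^2t}+\cot t\Big)=\int_0^{i\pi}w(s)\rd s=\int_0^Tw(\theta)\theta'\rd x
\le\frac{kT}{\sin^2t}+\frac1k\int_0^T|q|\rd x.
\]
Since $kT=2it$, this is the first bound.
\end{proof}

\subsection{Measures and potentials with a prescribed node}

The extremals will be measures $\mu$ consisting of a bounded density $q$ and finitely many atoms in $(0,1)$. An eigenfunction for such a measure is a nonzero continuous function, vanishing at $0$ and $1$, which solves $-y''+qy=\la y$ away from the atoms and satisfies
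\[
y'(c+)-y'(c-)=\mu(\{c\})\,y(c)
\]
at each atom $c$. As for potentials, $T_{i,m}(\mu)$ is the $i$th interior zero of the eigenfunction with exactly $m$ interior zeros. This agrees with the usage for measure differential equations in \cite{cgmz,mz}. We need nothing from that theory beyond the definition.

Let $T\in J$ and $t\in I_b$. Divide $[0,T]$ into $i$ equal cells, with midpoints $c_1,\dots,c_i$, and divide $[T,1]$ into $j$ equal cells. Let $d(x)$ be the distance from $x$ to the nearest end-point of a cell, and define
\begin{equation}\label{gamma}
\gamma_{T,t}:=-\frac{\hat r}{i}\sum_{n=1}^i\delta_{c_n}+k^2\,{\bf 1}_{\{kd>\pi/2\}}\rd x.
\end{equation}

\begin{lem}\label{constr}
The measure $\gamma_{T,t}$ has mass $-\hat r$ on $[0,T]$, mass $\check r$ on $[T,1]$ and total variation $\hat r+\check r$, and $T_{i,m}(\gamma_{T,t})=T$. For every $r>\hat r+\check r$, there is a potential $q\in S_r$ with $T_{i,m}(q)=T$.
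\end{lem}

\begin{proof}
On $[0,T]$ we have $kd\le t\le\pi/2$, while the cells of $[T,1]$ have length at least $\pi/k$. So the set $\{kd>\pi/2\}$ lies in $[T,1]$ and has length $1-T-j\pi/k=\check r/k^2$. This gives the masses. Put
\[
y(x):=\pm\sin\big(\min\{kd(x),\pi/2\}\big),
\]
with signs alternating from cell to cell. This function is $C^1$ except possibly at the points $c_n$, where $y'$ jumps by $-2k\cot t\cdot y(c_n)=-(\hat r/i)\,y(c_n)$. Away from these points, $y''=0$ on $\{kd>\pi/2\}$ and $y''=-k^2y$ a.e. elsewhere. Thus $y$ is an eigenfunction for $\gamma_{T,t}$ with eigenvalue $k^2$. It has $m$ interior zeros, and the $i$th one is $T$.

For small $\ep>0$, replace $y$ on each interval $|x-c_n|\le\ep$ by the parabola
\[
\pm\Big(\sin(t-k\ep)+\frac{k\cos(t-k\ep)}{2\ep}\big(\ep^2-(x-c_n)^2\big)\Big).
\]
The new function $y_\ep$ is $C^1$ and has the same zeros as $y$. It is an eigenfunction for the bounded potential $q_\ep:=k^2+y_\ep''/y_\ep$, so $T_{i,m}(q_\ep)=T$. On the $i$ modified intervals, $q_\ep=-\ep^{-1}k\cot t+O(1)$. Hence $\|q_\ep\|_1\to\hat r+\check r$ as $\ep\to0$, and we can fix $\ep$ with $\|q_\ep\|_1<r$.

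To reach the sphere, take a smooth function $\chi\not\equiv0$ supported in the interior of a cell. Then $e^{s\chi}y_\ep$ still has the same zeros, and it is an eigenfunction for the potential
\[
q_\ep+s\big(\chi''+2\chi'y_\ep'/y_\ep\big)+s^2(\chi')^2.
\]
The norm of this potential is continuous in $s$ and tends to infinity with $s$, so it equals $r$ for some $s>0$.
\end{proof}

\section{Main results}

\subsection{A related one-dimensional minimization problem}

For $T\in J$, let
\begin{equation}\label{C}
C(T):=\frac{4i^2}{T}\,\min_{t\in I_b}\phi_b(t).
\end{equation}

\begin{lem}\label{reduction}
The function $C$ is a decreasing bijection from $J$ onto $(0,\infty)$, and
\[
\mimr=\inf_{q\in S_r}T_{i,m}(q)=C^{-1}(r).
\]
If $T=C^{-1}(r)$ and $t$ minimizes $\phi_b$ on $I_b$, then $\mimr$ is attained by $\gamma_{T,t}$. That is, this measure has total variation $r$ and $T_{i,m}(\gamma_{T,t})=\mimr$.
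\end{lem}

\begin{proof}
Since $t\cot t$ decreases from $1$ to $0$ on $[0,\pi/2]$,
\[
\min_{I_b}\phi_b=\min_{0\le t\le\pi/2}\big(t\cot t+t\max\{bt-a,0\}\big).
\]
The right-hand side is continuous and nondecreasing in $b\ge2a/\pi$, and it vanishes only at $b=2a/\pi$. Taking the factor $4i^2/T$ into account, we get the first assertion.

Let $T=C^{-1}(r)$. If $T':=T_{i,m}(q)<T$, then $\|q\|_1\ge C(T')>r$ by Lemma \ref{lower} and \eqref{phi}. On the other hand, each $T'\in J$ with $T'>T$ has $C(T')<r$, so it equals $T_{i,m}(q)$ for some $q\in S_r$ by Lemma \ref{constr}. Both infima are therefore equal to $T$. The last assertion follows from Lemma \ref{constr} and \eqref{phi}.
\end{proof}

It remains to minimize $\phi_b$, which we regard as defined for all real $b$ and all $t\in(0,\pi/2]$. Euler's series for the cotangent gives
\begin{equation}\label{psi}
\psi(t):=-(t\cot t)'=\frac{t}{\sin^2t}-\cot t=\sum_{n\ge1}\frac{4n\zeta(2n)}{\pi^{2n}}\,t^{2n-1},\qquad |t|<\pi.
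\end{equation}
As the coefficients are positive, $\psi$ increases from $0$ to $\pi/2$ on $[0,\pi/2]$, and
\[
\beta(t):=\frac{a+\psi(t)}{2t}
\]
is strictly convex on $(0,\pi/2]$. We have
\begin{equation}\label{dphi}
\phi_b'(t)=2bt-a-\psi(t)=2t\big(b-\beta(t)\big).
\end{equation}
In particular,
\begin{equation}\label{mono}
\phi_b'(t)\ge a-\psi(t),\qquad t\in I_b.
\end{equation}
If $i\le(m+1)/2$, then $a\ge\pi/2$, and \eqref{mono} already solves the problem.

\begin{lem}\label{easy}
If $i\le(m+1)/2$, then $t=a/b$ minimizes $\phi_b$ on $I_b$.\qed
\end{lem}

Until the statement of Theorem \ref{main}, assume that $i>(m+1)/2$, that is, $a<\pi/2$. Let $t_0\in(0,\pi/2)$ be the solution of $\psi(t_0)=a$. Since $\beta(0+)=\infty$ and $\beta'(\pi/2)=(\pi-2a)/\pi^2>0$, the derivative $\beta'$ has a unique zero $t_1\in(0,\pi/2)$, where it changes from negative to positive.

By \eqref{dphi}, $t$ is a critical point of $\phi_b$ exactly when $b=\beta(t)$. We compare the critical value with the value at the right end-point by means of
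\[
D(t):=\phi_{\beta(t)}(\pi/2)-\phi_{\beta(t)}(t).
\]

\begin{lem}\label{zero}
The function $D$ has exactly one zero $\ut$ in $(0,\pi/2)$. Moreover, $D>0$ on $(0,\ut)$ and $t_0<\ut<t_1$.
\end{lem}

\begin{proof}
Since $\partial_b\phi_b(t)=t^2$, and $\phi_b'(t)=0$ for $b=\beta(t)$, we have
\[
D'(t)=(\pi^2/4-t^2)\,\beta'(t),\qquad D(\pi/2)=0.
\]
So $D$ is strictly decreasing on $(0,t_1]$ and negative on $[t_1,\pi/2)$, and it suffices to show that $D(t_0)>0$.

Write $2t_0=\pi z$ with $0<z<1$. Then $\beta(t_0)=a/t_0$ and $a=\psi(t_0)=\big(\frac{\pi z}{\sin\pi z}-1\big)\cot t_0$. Hence
\[
D(t_0)=\frac{\pi a(1-z)}{2z}-\frac{\pi z}{2}\cot t_0
=\frac{\pi(1-z)\cot t_0}{2}\Big(\frac{\pi}{\sin\pi z}-\frac1z-\frac1{1-z}+1\Big).
\]
By Euler's integral
\begin{equation}\label{euler}
\frac{\pi}{\sin\pi z}=\int_0^\infty\frac{v^{z-1}}{1+v}\rd v=\int_0^1\frac{v^{z-1}+v^{-z}}{1+v}\rd v,\qquad 0<z<1,
\end{equation}
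the last factor equals
\[
\int_0^1\Big(\frac{v^{z-1}+v^{-z}}{1+v}-v^{z-1}-v^{-z}+1\Big)\rd v
=\int_0^1\frac{(1-v^z)(1-v^{1-z})}{1+v}\rd v>0.\qedhere
\]
\end{proof}

\begin{lem}\label{minimizers}
Let $b>2a/\pi$. The minimum of $\phi_b$ on $I_b$ is attained
\begin{itemize}
\item[(a)] at $t=\si$, if $b=\beta(\si)$ with $\si\in[t_0,\ut]$;
\item[(b)] at $t=\pi/2$, if $b\le\beta(\ut)$;
\item[(c)] at $t=a/b$, if $b\ge\beta(t_0)$.
\end{itemize}
In case {\rm(a)}, the condition $b>2a/\pi$ holds automatically.
\end{lem}

\begin{proof}
(a) Since $b\si=(a+\psi(\si))/2\ge a$, we have $b>2a/\pi$ and $\si\in I_b$. As $\beta$ is strictly convex and $\si<t_1$, formula \eqref{dphi} shows that $\phi_b'$ is negative on $(0,\si)$, becomes positive after $\si$, and then changes sign at most once. So the minimum of $\phi_b$ over the whole of $(0,\pi/2]$ is attained at $\si$ or at $\pi/2$. Since $D(\si)\ge0$, it is attained at $\si$. For $\si=\ut$ it is attained at both points.

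(b) Write $\phi_b(t)=\phi_{\beta(\ut)}(t)+(b-\beta(\ut))t^2$. Both terms take their minimum over $(0,\pi/2]$ at $\pi/2$.

(c) Write $\phi_b(t)=\phi_{\beta(t_0)}(t)+(b-\beta(t_0))t^2$. Both terms take their minimum over $[t_0,\pi/2]$ at $t_0$. Moreover, $a/b\le a/\beta(t_0)=t_0$, and $\phi_b$ is nondecreasing on $[a/b,t_0]$ by \eqref{mono}.
\end{proof}

\subsection{Solution of the minimization problem (\ref{tmin})}

We now evaluate the norm \eqref{phi} at the three minimizers. At $t=a/b$ it is
\begin{equation}\label{W}
\W(T):=\frac{4i^2}{T}\cdot\frac ab\cot\frac ab=\frac{2i(m-i+1)\pi}{1-T}\cot\frac{(m-i+1)\pi T}{2i(1-T)}.
\end{equation}
The first expression shows that $\W$ is a decreasing bijection from $J$ onto $(0,\infty)$. At $t=\pi/2$ the norm is, by \eqref{krr},
\begin{equation}\label{right}
\check r=k^2-(m+1)\pi k,\qquad k=i\pi/T.
\end{equation}
For a critical point, put $A_\pm(t):=t(2+\cot^2t)\pm(t-\cot t+a)$. The definition of $\beta$ gives
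\begin{equation}\label{A}
1+\beta(t)=\frac{A_+(t)}{2t},\qquad \phi_{\beta(t)}(t)=\frac{tA_-(t)}{2}.
\end{equation}
Both quantities are positive, the second because $A_-(t)\ge t+\cot t-a\ge\pi/2-a$. Since $1/T=1+b$, the norm at a critical point $t$ is
\begin{equation}\label{P}
P_*(t):=4i^2\big(1+\beta(t)\big)\phi_{\beta(t)}(t)=i^2\big(t^2(2+\cot^2t)^2-(t-\cot t+a)^2\big).
\end{equation}
The two positive factors in \eqref{A} have derivatives $\beta'(t)$ and $t^2\beta'(t)$, so $P_*$ is strictly decreasing on $(0,t_1]$. Define
\begin{equation}\label{thresholds}
\ulr:=P_*(\ut),\qquad \olr:=P_*(t_0)=4i^2(t_0+a)\cot t_0.
\end{equation}
Then $0<\ulr<\olr$. For $r\in[\ulr,\olr]$, the equation
\begin{equation}\label{sigma}
P_*(\si)=r
\end{equation}
has a unique solution $\si\in(0,t_1]$, and it lies in $[t_0,\ut]$.

These are exactly the constants of \cite{cgmz}, where $a$ is written $\tilde\pi$. There $t_0$, $t_1$ and $\si$ are defined as zeros of functions $U$, $g$ and $h$, which in our notation are $\psi-a$, $-2t^2\beta'$ and $(r-P_*)/i^2$. The constant $\ut$ is defined there as the zero in $(0,\pi/2)$ of
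\[
V(t)=\sqrt{N^2+4P_*(t)}-(N+2u),\qquad N:=(m+1)\pi,\quad u:=\frac{2itA_-(t)}{\pi}>0.
\]
By \eqref{A} and \eqref{P}, we have $u=\frac{4i}{\pi}\phi_{\beta(t)}(t)$ and $P_*=i\pi(1+\beta)u$. Also $i\pi(1+\beta(t))-N=\frac{4i}{\pi}\phi_{\beta(t)}(\pi/2)$. Therefore
\[
N^2+4P_*-(N+2u)^2=4u\big(i\pi(1+\beta)-N-u\big)=\frac{16i}{\pi}\,uD,
\]
so $V$ and $D$ have the same zeros.

We have arrived at the theorem of Chu, Guo, Meng and Zhang.

\begin{thm}\label{main}
Let $r>0$ and $1\le i\le m$. The infimum of $T_{i,m}$ over $S_r$ equals its infimum $T:=\mimr$ over $B_r$. With the notation \eqref{gamma}, \eqref{W}, \eqref{thresholds} and \eqref{sigma}, it is given as follows.
\begin{itemize}
\item[(i)] If $i\le\frac{m+1}{2}$, then
\[
\mimr=\W^{-1}(r).
\]
It is attained by the measure $\gamma_{T,a/b}=-\frac ri\sum_{n=1}^i\delta_{(2n-1)T/(2i)}$.
\item[(ii)] If $i>\frac{m+1}{2}$ and $r\ge\olr$, then the conclusions of {\rm(i)} hold as well.
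\item[(iii)] If $i>\frac{m+1}{2}$ and $\ulr<r<\olr$, then
\[
\mimr=\frac{2i^2\si}{r}\Big(\si\cot^2\si+\cot\si+\si-\frac{m-i+1}{2i}\pi\Big).
\]
It is attained by the measure $\gamma_{T,\si}$, for which
\begin{equation}\label{split}
\hat r=2i^2\cot\si\,\big(\si\cot^2\si-\cot\si+3\si+a\big),\qquad \check r=r-\hat r.
\end{equation}
\item[(iv)] If $i>\frac{m+1}{2}$ and $0<r\le\ulr$, then
\[
\mimr=\frac{2i\pi}{(m+1)\pi+\sqrt{(m+1)^2\pi^2+4r}}.
\]
It is attained by the step potential $k^2{\bf 1}_{\{kd>\pi/2\}}\in S_r$ with $k=i\pi/T$, which is the density of $\gamma_{T,\pi/2}$. For $r=\ulr$ it is also attained by the measure $\gamma_{T,\si}$, where $\si=\ut$ and \eqref{split} holds.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{reduction}, the two infima agree, $r=C(T)$, and every minimizer $t$ of $\phi_b$ on $I_b$ gives an extremal measure $\gamma_{T,t}$. So (i) follows from Lemma \ref{easy} and \eqref{W}.

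Let $i>(m+1)/2$. The number $b=1/C^{-1}(r)-1$ is strictly increasing in $r$. By Lemma \ref{minimizers}(a) and \eqref{P}, for each $\si\in[t_0,\ut]$ the radius $r=P_*(\si)$ corresponds to $b=\beta(\si)$, and $t=\si$ is then a minimizer. In this case \eqref{A} and \eqref{krr} give
\[
T=\frac{4i^2\phi_b(\si)}{r}=\frac{2i^2\si A_-(\si)}{r},\qquad
\hat r=4i^2(1+b)\,\si\cot\si=2i^2A_+(\si)\cot\si.
\]
This proves (iii) and the last sentence of (iv).

If $r\ge\olr$, then $b\ge\beta(t_0)$, and (ii) follows from Lemma \ref{minimizers}(c) and \eqref{W}. If $r\le\ulr$, then $b\le\beta(\ut)$. Lemma \ref{minimizers}(b) and \eqref{right} show that $k=i\pi/T$ is the positive root of $k^2-(m+1)\pi k=r$, which proves (iv).
\end{proof}

\begin{rem}\label{scaling}
Our $\gamma_{T,t}$ is the measure denoted by $\gamma_{i,m,\hat r,\check r,T}$ in \cite{cgmz}, with one correction. Let ${\bf Y}(s)=\frac14(\pi+\sqrt{\pi^2+4s})^2$. In the notation of \cite{cgmz}, $\eta_{m-i,s}$ is the step potential of norm $s$ and height $j^2{\bf Y}(s/j^2)$, supported on $j$ equal intervals centered in the $j$ equal parts of $[0,1]$. By \eqref{krr}, $k^2=j^2{\bf Y}\big((1-T)\check r/j^2\big)/(1-T)^2$. So the density of $\gamma_{T,t}$ on $[T,1]$ is
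\[
\frac{1}{(1-T)^2}\,\eta_{m-i,(1-T)\check r}\Big(\frac{x-T}{1-T}\Big),
\quad\text{whereas \cite{cgmz} prints}\quad
\frac{1}{1-T}\,\eta_{m-i,\check r}\Big(\frac{x-T}{1-T}\Big).
\]
The difference concerns only the extremals in (iii) and (iv). It does not affect $\mimr$, the thresholds, or the masses $\hat r$ and $\check r$.

To see that the correction is needed, let $q$ be the printed potential in case (iv). It vanishes on $[0,T]$ and has norm $r$, and its height $H$ is less than $k^2$ because ${\bf Y}(s)/s$ is strictly decreasing. If $T_{i,m}(q)$ were equal to $T$, then $\la_m(q)=(i\pi/T)^2=k^2$, and integrating \eqref{prufer} would give $\int_T^1q\sin^2\theta\rd x=r=\int_T^1q\rd x$. Then $\sin^2\theta=1$ on the intervals where $q=H$, so $0=\theta'=k-H/k$ there. This contradicts $H<k^2$.
\end{rem}

\end{document}
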